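# Fate of the Fulde-Ferrell-Larkin-Ovchinnikov quantum critical point of a polarized Fermi gas: From three-pair damping to the instability of the normal phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal phase of a three-dimensional polarized Fermi gas is analyzed at zero temperature near the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) instability, beyond the $t$-matrix approach and without assuming weak coupling. That approach predicts a quantum critical point with dynamical exponent $z=2$ and a self-energy $\propto\omega^{1/2}$. It omits the decay of a pair into two pairs and a pair hole, which is shown here to dominate over Landau damping at low frequency. When this process is included self-consistently, only two scale-invariant solutions are possible. They have $z=5/2$ and $z=7/3$, with self-energies $\propto\omega^{3/5}$ and $\omega^{4/7}$. Both have a complex scaling exponent in the isotropic static channel, whatever the sign and strength of the pair-pair interaction. The normal phase therefore loses local stability while its quasi-particle residues are still finite, and the critical point cannot be reached even along a metastable branch. The low-energy equations are obtained by power counting under stated assumptions. For particle-hole symmetric overdamped pairs, they also yield an exact lower bound on the residues.

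## I. Introduction

Landau quasi-particles can be destroyed at a quantum critical point (QCP), where a soft collective mode scatters fermions at arbitrarily low energy [1]. The attractive Fermi gas with unequal spin populations is well suited to the study of this effect, because its Hamiltonian is known and its coupling is tunable. As the polarization $p$ is lowered at zero temperature, the normal phase softens toward FFLO pairing at a finite wave vector $Q_0$ [2]. By rotational invariance, the pair fluctuations become soft on the entire sphere $|\mathbf Q|=Q_0$.

Pini, Pieri, and Calvanese Strinati [3] solved the self-consistent $t$-matrix equations for this system numerically. They found a QCP at which the residues $Z_\sigma$ vanish, the effective masses diverge, the self-energy scales as $\omega^{1/2}$, and $z=2$. They argued that this point is exposed at unitarity, and that at stronger coupling it might be reached along a metastable branch.

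Non-Fermi-liquid damping at the FFLO point had been found at one loop in Ref. [4], and it occurs also for magnetic modes that are soft on a sphere [5,6]. More recently, Pirolo, Pisani, and Pieri [7] derived the damping analytically in a minimally self-consistent scheme. They showed that interactions among pair fluctuations are irrelevant on a three-dimensional lattice, and left open the asymptotic behavior of the continuum gas beyond one loop.

Interactions among modes that are soft on a sphere can make a transition first order, as shown by Brazovskii [8] and, at zero temperature, by Dyugaev [9] and by Schmalian and Turlakov [5]. At weak coupling, the FFLO transition is first order already in mean field [10]. These results concern the competition between two distinct states. At the Hartree level, the isotropic solution can still be followed until its gap closes. Popov corrections to the ladder [11,12] do not contain the purely bosonic decay studied here either.

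Three questions thus remain: (i) whether $z=2$ survives pair-pair scattering; (ii) what can replace it; (iii) whether the normal phase can be followed to a QCP at all. Our answers are as follows.

(i) At any coupling for which the instability is of FFLO type, three-pair damping invalidates $z=2$ below a frequency $\Omega_*$.

(ii) The only scale-invariant alternatives have $z=5/2$ and $z=7/3$.

(iii) Both are unstable, so that the isotropic normal phase ends at finite $Z_\sigma$.

The methods for treating the resulting equations come from the Sachdev-Ye-Kitaev model [13]. Complex exponents were found in related bosonic models in Ref. [14], and their connection with instabilities is established in Refs. [15,16].

Section II derives the low-energy equations. This step is diagrammatic power counting and not a rigorous construction. Section III recovers the $t$-matrix results and shows where they fail. Section IV classifies the critical solutions, Sec. V examines their stability, and Sec. VI concludes. Appendices A and B contain a linear-response calculation and the proof of the bound on $Z_\sigma$. All decimal numbers are values of explicit expressions in Euler's function $\Gamma_E$.

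## II. Theoretical formalism

### A. Model and assumptions

We consider spin-1/2 fermions with a zero-range attraction, in three dimensions and at zero temperature ($\hbar=1$). Let $G_\sigma$ be the single-particle Green's function and $\Gamma$ the full propagator of the pair field. Signs are those of Ref. [3], and $f(i\Omega)=\int d\tau\,e^{i\Omega\tau}f(\tau)$. We make three assumptions, none of which restricts the coupling strength.

**(A)** The state is normal and isotropic. Near the soft sphere and the Fermi spheres of radii $k_\sigma$,

$$
\Gamma^{-1}=b(|\mathbf Q|-Q_0)^2+\Pi(i\Omega),\qquad
G_\sigma^{-1}=i\omega-v_\sigma(|\mathbf k|-k_\sigma)-\Delta\Sigma_\sigma(i\omega),
\tag{1}
$$

with $b,v_\sigma>0$ and $k_\uparrow-k_\downarrow<Q_0<k_\uparrow+k_\downarrow$. This is the form found in Ref. [3]. We call $a=\Pi(0)$ the pair gap.

**(B)** The low-energy singularities are those of the skeleton expansion in $G_\sigma$ and $\Gamma$. For generic momenta on the spheres, the vertices have finite zero-frequency limits, up to logarithms. The vertex $u$ for the scattering of two pairs does not vanish identically. At lowest order, $u$ is a loop of four fermion lines.

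**(C)** At a QCP ($a=0$), the spectral densities introduced below behave as powers of the frequency, possibly with logarithmic factors. The powers may differ for positive and negative frequencies.

Integration across the spheres gives

$$
D(i\Omega)\equiv\int\!\frac{d\mathbf Q}{(2\pi)^3}\,\Gamma=\frac{\kappa}{\sqrt{\Pi(i\Omega)}},\qquad
\int\! d|\mathbf k|\,G_\sigma=-\frac{i\pi\,\mathrm{sgn}\,\omega}{v_\sigma},
\tag{2}
$$

where $\kappa=Q_0^2/(2\pi\sqrt b)$. The second integral is independent of $\Delta\Sigma_\sigma$, and equals $-1/(v_\sigma\tau)$ in the time domain.

For $\tau\ne0$ we set $W(\tau)=-\Pi(\tau)$. For $\tau>0$ we write $D_\pm(\tau)=D(\pm\tau)$, and similarly for other functions. The Lehmann representation reads

$$
D_\pm(\tau)=\int_0^\infty\!\frac{d\omega}{\pi}\,\rho_\pm(\omega)e^{-\omega\tau},\qquad
W_\pm(\tau)=\int_0^\infty\!\frac{d\omega}{\pi}\,w_\pm(\omega)e^{-\omega\tau},
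\tag{3}
$$

with $\rho_\pm=|\mathrm{Im}\,D^{\rm R}(\pm\omega)|$ and $w_\pm=|\mathrm{Im}\,\Pi^{\rm R}(\pm\omega)|$.

### B. Low-energy equations

As in the usual phase-space argument [17], the non-analytic frequency dependence of a diagram comes from intermediate states ("cuts") that last a long time $\tau$. In three dimensions, momentum conservation on a cut with two or more lines is absorbed by the angular integrations. The radial integrations are then independent. By Eq. (2), each fermion line contributes $1/\tau$ and each pair line contributes $D(\pm\tau)$.

A cut of $\Gamma^{-1}$ carries the quantum numbers of one pair. If it contains fermions, it contains at least two, and the largest such cut is $\propto\tau^{-2}$. If it contains none, it has $n+1$ forward and $n$ backward pair lines, and the largest has $n=1$. Therefore

$$
W(\tau)=\frac{\gamma}{\pi\tau^2}+S(\tau),\qquad S(\tau)=J^2D(\tau)^2D(-\tau).
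\tag{4}
$$

To find $\gamma$, we use $\int d\mathbf k=(2\pi/Q)\int k\,dk\,k'dk'$ with $k'=|\mathbf Q-\mathbf k|$. To find $J$, we replace each of the three pair lines by $(2\pi^2/Q_0^2)D\,\delta(|\mathbf Q|-Q_0)$ and include the symmetry factor $1/2$. This gives

$$
\gamma=\frac{|g|^2k_\uparrow k_\downarrow}{4\pi Q_0v_\uparrow v_\downarrow},\qquad
J^2=\frac{\pi^2}{Q_0^2}\Big\langle|u|^2\,\delta\big(|\mathbf Q_3+\mathbf Q_4-\mathbf Q|-Q_0\big)\Big\rangle .
\tag{5}
$$

Here $g$ is the full pair-fermion vertex, and the average is over the directions of $\mathbf Q_3$ and $\mathbf Q_4$ on the sphere. Since $J^2$ averages a squared amplitude, it cannot be cancelled by other diagrams.

The $t$-matrix approach has $g=1$ and $J=0$, because every cut of its particle-particle bubble contains fermion lines. The term $S$ first appears when two fermion loops are joined by three pair propagators.

In frequency space, Eq. (4) becomes

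$$
\Pi(i\Omega)=a+\gamma|\Omega|-id\,\Omega+\int\! d\tau\,(1-e^{i\Omega\tau})S(\tau),
\tag{6}
$$

where the analytic term with real coefficient $d$ measures particle-hole asymmetry. Equations (2), (4), and (6) form a closed system. They are the stationarity conditions of the free energy

$$
F=\int\!\frac{d\Omega}{2\pi}\left[\frac{\kappa^2}{D}+(r+\gamma|\Omega|-id\,\Omega)D\right]
+\frac U2D(\tau{=}0)^2-\frac{J^2}{4}\int\! d\tau\,D(\tau)^2D(-\tau)^2 ,
\tag{7}
$$

with a short-time cutoff understood. The parameter $r$ varies linearly with $p$. The contact coupling $U$ collects the nonsingular feedback on the pair gap, including the adjustment of the chemical potentials at fixed densities.

The leading cut of the fermionic self-energy contains one pair and one fermion of opposite spin $\bar\sigma$. Averaging $G_{\bar\sigma}$ over the direction of $\mathbf Q$ gives $-i\pi k_{\bar\sigma}\,\mathrm{sgn}(\Omega-\omega)/(2Q_0k_\sigma v_{\bar\sigma})$. Hence

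$$
\Delta\Sigma_\sigma(i\omega)=-i\eta_\sigma\!\int_0^\omega\! d\Omega\,D(i\Omega),\qquad
\frac1{Z_\sigma}=1+\frac{\eta_\sigma\kappa}{\sqrt a},\qquad
\eta_\sigma=\frac{2\pi\gamma v_\sigma}{k_\sigma^2}.
\tag{8}
$$

The residues thus vanish only if the pair gap closes.

### C. Consistency of the assumptions

The leading frequency dependence of the vertices comes from cuts with two pair lines. These are integrable in $\tau$ when $D$ decays faster than $\tau^{-1/2}$. The two solutions of Sec. IV have this property, with vertex corrections of relative order $\Omega^{1/5}$ and $\Omega^{1/7}$. For $z=2$ the same cuts give only logarithms.

The singular terms depend on the external momentum through angular factors. Their momentum dependence is therefore smaller by a factor $|\mathbf Q|-Q_0$ or $|\mathbf k|-k_\sigma$, as Eq. (1) requires.

Scattering with total momentum or momentum transfer below $|\Pi/b|^{1/2}$ is not generic, but it occupies a vanishing fraction of the average in Eq. (5). It can matter only if the vertex diverges there, which would itself signal an instability of the normal phase.

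## III. The $t$-matrix critical point and its breakdown

We first set $J=0$ and write $\gamma-id=c_0e^{-i\varphi}$, with $|\varphi|<\pi/2$. At $a=0$ and $\omega>0$, Eq. (8) gives

$$
\Delta\Sigma_\sigma(i\omega)=2\eta_\sigma\kappa\sqrt{\omega/c_0}\,\left[\sin(\varphi/2)-i\cos(\varphi/2)\right].
\tag{9}
$$

This is the square-root law of Refs. [3,7]. The ratio of the two amplitudes fitted in Ref. [3] is fixed to $\tan(\varphi/2)$.

The gap equation $a=r+UD(\tau{=}0)$ becomes

$$
r-r_c=a+\frac{2U\kappa\gamma}{\pi c_0^2}\sqrt a ,
\tag{10}
$$

which has the form familiar from large-$N$ theories of overdamped modes [5,18]. For $U>0$, the $t$-matrix residues therefore vanish linearly in $p-p_c$. The masses $m^*_\sigma=k_\sigma/(Z_\sigma v_\sigma)$ obey $k_\sigma m_\sigma^*\simeq\gamma Q_0^2/\sqrt{ab}$, so that $m_\uparrow^*/m_\downarrow^*\to k_\downarrow/k_\uparrow$.

We now evaluate the omitted term on this solution. At $a=0$,

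$$
D_\pm(\tau)=\frac{\kappa\cos(\pi/4\mp\varphi/2)}{\sqrt{\pi c_0\tau}} .
\tag{11}
$$

Both tails are nonzero. It follows that $S\propto|\tau|^{-3/2}$, which dominates $\gamma/(\pi\tau^2)$ at long times. For $d=0$, the correction to $\Pi$ is

$$
\delta\Pi=\frac{\Lambda}{\pi}\sqrt{\gamma|\Omega|},\qquad \Lambda\equiv\frac{J^2\kappa^3}{\gamma^2}.
\tag{12}
$$

It exceeds Landau damping below $\Omega_*=\Lambda^2/(\pi^2\gamma)$. A nonzero $d$ changes only the prefactor and the phase, and a logarithmic reduction of $u$ cannot offset the power.

The $z=2$ solution is thus confined to $\Omega\gg\Omega_*$ or $a\gg\Lambda^2$. At unitarity there is no small parameter that separates $\Omega_*$ from the Fermi energy.

## IV. Scale-invariant solutions with three-pair damping

In this Section we find all the low-energy behaviors compatible with Eq. (4) and assumption (C) at $a=0$.

The equations are symmetric under $\tau\to-\tau$, $d\to-d$. We may therefore take $D_+$ to be the more slowly decaying tail. Write $W_+\sim\tau^{-1-\alpha}$, so that $|\Pi|\sim|\Omega|^\alpha$ and $z=2/\alpha$. Landau damping implies $\alpha\le1$. If $\alpha=0$, then $D$ decays at least as $1/\tau$ and $S$ as $\tau^{-3}$, which contradicts $W_+\sim1/\tau$.

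The value $\alpha=1$ is also excluded, even with logarithmic corrections. From Eq. (2) and $\sin(x/2)\ge\frac12\sin x$ on $[0,\pi]$, we have

$$
\rho_\pm\ge\frac{\kappa\,w_\pm}{2|\Pi^{\rm R}|^{3/2}},\qquad w_\pm\ge\gamma\omega .
$$

For $\alpha=1$, both $D_\pm$ would then decay no faster than $\tau^{-1/2}$, up to logarithms. This gives $S\gtrsim\tau^{-3/2}$, a contradiction.

Hence $0<\alpha<1$, $W_+\simeq S_+$, and the term $d$ is negligible. Two cases remain, according to whether $D_-/D_+$ tends to a positive constant or to zero.

### A. Two-sided solution

If the tails are comparable, $S$ dominates on both sides, and $\Pi\simeq A|\Omega|^\alpha e^{-i\theta\,\mathrm{sgn}\,\Omega}$ with $|\theta|<\pi\alpha/2$. Analytic continuation and Eq. (3) give, with $\theta_\pm=\pi\alpha/2\pm\theta$,

$$
W_\pm=\frac{A\,\Gamma_E(1+\alpha)\sin\theta_\pm}{\pi\,\tau^{1+\alpha}},\qquad
D_\pm=\frac{\kappa\,\Gamma_E(1-\alpha/2)\sin(\theta_\pm/2)}{\pi\sqrt A\,\tau^{1-\alpha/2}} .
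\tag{13}
$$

Equation (4) requires

$$
W_+/D_+=W_-/D_-=J^2D_+D_- .
$$

The powers match only if $3\alpha/2=2-\alpha$. The first equality reduces to $\cos(\theta_+/2)=\cos(\theta_-/2)$. Thus

$$
\alpha=4/5,\qquad\theta=0 .
\tag{14}
$$

The remaining equation fixes $A$ to a positive constant, which rules out logarithmic factors. This solution is asymptotically particle-hole symmetric.

### B. One-sided solution

If $D_-\ll D_+$, then $W_-\ll W_+$ and $\Pi\simeq A(-i\Omega)^\alpha$. The transform $(-i\Omega)^{-\mu}\leftrightarrow\tau^{\mu-1}/\Gamma_E(\mu)$, supported on $\tau>0$, gives

$$
W_+=\frac{A\,\tau^{-1-\alpha}}{|\Gamma_E(-\alpha)|},\qquad
D_+=\frac{\kappa\,\tau^{\alpha/2-1}}{\sqrt A\,\Gamma_E(\alpha/2)} .
\tag{15}
$$

At negative frequency, $\Pi^{\rm R}(-\omega)\simeq A\omega^\alpha$ has a small imaginary part $w_-=\pi B\omega^\beta$, with $\alpha\le\beta\le1$. Expanding Eq. (2) gives $\rho_-=\kappa w_-/[2(A\omega^\alpha)^{3/2}]$, and hence

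$$
W_-=\frac{B\,\Gamma_E(1+\beta)}{\tau^{1+\beta}},\qquad
D_-=\frac{\kappa B\,\Gamma_E(1+\beta-3\alpha/2)}{2A^{3/2}\,\tau^{1+\beta-3\alpha/2}} .
\tag{16}
$$

The condition $W_+/D_+=J^2D_+D_-$ requires $\beta=7\alpha/2-2$, so that $4/5\le\alpha\le6/7$. It also fixes the fraction of $W_-$ supplied by three-pair decay:

$$
f\equiv\frac{S_-}{W_-}=\frac{W_+/D_+}{W_-/D_-}
=\frac{\Gamma_E(\alpha/2)\,\Gamma_E(2\alpha-1)}{2\,|\Gamma_E(-\alpha)|\,\Gamma_E(1+\beta)} .
\tag{17}
$$

In the allowed range of $\alpha$, the factors in the numerator are below $2.3$ and $1.5$. The Euler functions in the denominator exceed $5.3$ and $0.9$. Therefore $f<0.4$, and Landau damping must supply the rest of $W_-$. This forces

$$
\beta=1,\qquad\alpha=6/7,\qquad f\simeq0.173,\qquad B=\frac{\gamma}{\pi(1-f)} .
\tag{18}
$$

The amplitude $A$ is again fixed to a positive constant.

The fermionic self-energies follow from Eq. (8):

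| Solution | $\Pi$ | $z$ | $\mathrm{Im}\,\Sigma^{\rm R}$ on the two sides of $\omega=0$ |
|---|---|---|---|
| $t$-matrix ($J=0$) | $\sim\Omega$ | $2$ | $\omega^{1/2}$, $\omega^{1/2}$ |
| Two-sided | $\lvert\Omega\rvert^{4/5}$ | $5/2$ | $\omega^{3/5}$, $\omega^{3/5}$ |
| One-sided | $(\mp i\Omega)^{6/7}$ | $7/3$ | $\omega^{4/7}$, $\omega^{5/7}$ |

## V. Instability of the normal phase

### A. Complex scaling exponents

A static, uniform, isotropic perturbation obeys

$$
\delta D(i\Omega)=-\frac\kappa2\,\Pi^{-3/2}\,\delta\Pi(i\Omega),\qquad
\delta W(\tau)=\delta S(\tau)\quad(\tau\neq0).
\tag{19}
$$

We look for solutions $\delta D_\pm=x_\pm\tau^\lambda D_\pm$. The parameters $r$ and $U$ only add a constant to $\delta\Pi$, so they do not affect $\lambda$.

Since $D_+D_-\propto\tau^{-3\alpha/2}$, the second variation of $F$ is scale invariant on the line

$$
\lambda=\lambda_0+iy,\qquad\lambda_0=(3\alpha-1)/2 .
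\tag{20}
$$

On this line both $\delta D(\tau{=}0)$ and $\delta\Pi(\Omega{=}0)$ vanish.

For the two-sided solution, $\lambda_0=7/10$, and we take $x_+=x_-$. We use

$$
|\Omega|^s\leftrightarrow-\frac{c(s)}{\pi|\tau|^{1+s}},\qquad
c(s)=\Gamma_E(1+s)\sin\frac{\pi s}2,\qquad c(s)\,c(-1-s)=\frac\pi2 .
$$

A perturbation $\delta\Pi=\epsilon A|\Omega|^{4/5-\lambda}$ produces

$$
\frac{\delta W}{W}=\epsilon\,\frac{c(4/5-\lambda)}{c(4/5)}|\tau|^\lambda,\qquad
\frac{\delta D}{D}=-\frac\epsilon2\,\frac{c(-2/5-\lambda)}{c(-2/5)}|\tau|^\lambda .
$$

The condition $\delta W/W=3\,\delta D/D$ then becomes, on the line (20),

$$
|c(1/10+iy)|^2=k_0\equiv\frac{3\pi}4\,\frac{c(4/5)}{|c(-2/5)|}\simeq2.38 .
\tag{21}
$$

The left side equals $0.022$ at $y=0$ and increases monotonically to infinity (Appendix A). There is thus a single pair of roots $\pm y_0$, with $y_0\simeq1.4$.

For the one-sided solution, $\lambda_0=11/14$ and Eq. (19) is a $2\times2$ system. Appendix A shows that its determinant $\mathcal D(y)$ is real, equals $-9.3$ at $y=0$, and tends to $1$ at large $y$. It also has a single pair of roots, with $y_0\simeq0.18$.

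Neither value of $y_0$ depends on $J$, $U$, or any microscopic parameter.

### B. End of the normal branch

Roots on the line (20) mean that the free energy has unstable directions, as in the general criterion of Ref. [15]. Here this can be verified directly. For even $D$, and even $\delta D$ vanishing at $\tau=0$, the second variation of Eq. (7) is

$$
H[\delta D]=\frac2\kappa\int\!\frac{d\Omega}{2\pi}\,\Pi^{3/2}\,|\delta D(i\Omega)|^2-3J^2\!\int\! d\tau\,D^2\,\delta D^2 .
\tag{22}
$$

On the two-sided solution, take $\delta D=|\tau|^{1/10}\chi(\ln|\tau|)$ with $\chi$ smooth and compactly supported. The transforms above give

$$
H=\frac{8A^{3/2}}{\pi\kappa}\int\!\frac{dy}{2\pi}\,|\hat\chi(y)|^2\left[|c(1/10+iy)|^2-k_0\right].
\tag{23}
$$

This is negative whenever $\chi$ varies slowly enough. The support of $\chi$ can be moved to arbitrarily long times, where corrections to scaling vanish. A contact repulsion cannot help, because $\delta D(\tau{=}0)=0$. For the one-sided solution, an eigenvalue of the second variation likewise has reversed sign for $|y|<y_0$ (Appendix A).

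The consequence for the approach to criticality follows from the standard asymptotic matching for complex exponents [16]. Suppose a branch of solutions tends to either critical solution, with a diverging correlation time $\xi_\tau$. For $\Omega_*^{-1}\ll\tau\ll\xi_\tau$, a static perturbation contains the component $\tau^{\lambda_0}\cos(y_0\ln\tau+\vartheta)$.

The short-time region, which includes all contact terms, fixes $\vartheta$. The long-time region depends only on $\tau/\xi_\tau$, and fixes $\vartheta+y_0\ln\xi_\tau$. A static zero mode therefore exists whenever

$$
y_0\ln(\Omega_*\xi_\tau)=n\pi+\text{const},\qquad n\ \text{a large integer}.
\tag{24}
$$

A branch that starts in the stable Fermi liquid must meet a zero mode at finite $\xi_\tau$, and hence at $a>0$. Generically this point is a spinodal. By Eq. (8), the residues there are nonzero and the effective masses are finite.

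Together with Sec. IV, this is our main result. *Under assumptions (A)–(C), no locally stable isotropic normal branch reaches an FFLO QCP, at any coupling.*

The two solutions differ in how quickly the instability develops. Successive zero modes are separated by a factor $e^{\pi/y_0}$ in $\xi_\tau$. This factor is about $9$ for $z=5/2$, but exceeds $10^7$ for $z=7/3$. The latter could therefore appear as an extended intermediate regime.

### C. A lower bound on the quasi-particle residues

In the particle-hole symmetric case, the conclusion can be made quantitative without assumption (C) and without matching.

Let $d=0$, and let $D$ be an even solution of Eqs. (2), (4), and (6) with $a>0$ and with the representation (3). Suppose the pairs are overdamped, in the sense that $|\arg\Pi^{\rm R}(\omega)|\le2\pi/3$ for all real $\omega$. The $t$-matrix solution satisfies this condition with phase at most $\pi/2$, and the two-sided solution with phase $2\pi/5$.

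Appendix B proves that local stability, $H\ge0$, then requires

$$
J^2\!\int\! d\tau\,\tau^2D(\tau)^4\le\frac{\gamma\kappa}{2\pi\sqrt a},
\tag{25}
$$

and consequently

$$
\sqrt a\ge\frac{\pi\Lambda}{144\,\Gamma_E(1/3)^3}>\frac{\Lambda}{900},\qquad
Z_\sigma>\left[1+\frac{900\,\eta_\sigma\kappa}{\Lambda}\right]^{-1}.
\tag{26}
$$

The bound holds for all $r$ and $U$. Its constant is not optimized. It shows that the minimal pair gap is controlled by the same scale $\Lambda^2$ at which the $t$-matrix approach fails.

## VI. Concluding remarks and outlook

We have followed the normal phase of a polarized Fermi gas toward the FFLO instability, including the scattering of pair fluctuations by one another. The $z=2$ behavior of Ref. [3] is a correct solution of the $t$-matrix equations, but in the full theory it is at most an intermediate regime. Three-pair damping leaves only $z=5/2$ and $z=7/3$ as scale-invariant alternatives. Both are unstable, so the quasi-particles survive to the end of the normal branch.

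The mechanism relies on the full sphere of soft modes. It does not affect the result of Ref. [7] for a lattice, where the minima are isolated. Gases in box traps and in optical lattices should therefore differ qualitatively near the FFLO instability.

We have not determined the state that replaces the normal phase, nor which of the two critical solutions is approached for a given $d$. A first-order transition, or an instability in another channel, may intervene before the one found here. Locating the end point at unitarity requires the value of $J$, whose lowest-order estimate can be computed from the $t$-matrix propagators through Eq. (5).

## APPENDIX A: LINEAR RESPONSE OF THE CRITICAL SOLUTIONS

For the one-sided solution, take $\delta\Pi=\epsilon_+A(-i\Omega)^{6/7-\lambda}$ for the dominant part and $\delta w_-/w_-=\epsilon_-\omega^{-\lambda}$. Since $\rho_-\propto w_-\Pi^{-3/2}$, we have $\delta\rho_-/\rho_-=(\epsilon_--3\epsilon_+/2)\,\omega^{-\lambda}$.

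Define $\delta W_+/W_+=t_+\tau^\lambda$ and $\delta W_-/W_-=f\,t_-\tau^\lambda$. The transforms used in Eqs. (15) and (16) give

$$
t_+=\epsilon_+\frac{\Gamma_E(-6/7)}{\Gamma_E(\lambda-6/7)},\qquad
x_+=-\frac{\epsilon_+}{2}\frac{\Gamma_E(3/7)}{\Gamma_E(\lambda+3/7)},
$$

$$
f\,t_-=\epsilon_-\Gamma_E(2-\lambda),\qquad
x_-=\Big(\epsilon_--\frac32\epsilon_+\Big)\frac{\Gamma_E(5/7-\lambda)}{\Gamma_E(5/7)} .
$$

Eliminating $\epsilon_\pm$ with the help of Eq. (17) yields $x_+=Xt_+$ and $x_-=\bar Xt_-+Yt_+$, where

$$
X(\lambda)=\frac{\Gamma_E(3/7)\,\Gamma_E(\lambda-6/7)}{2|\Gamma_E(-6/7)|\,\Gamma_E(\lambda+3/7)},\qquad
Y(\lambda)=\frac{3\,\Gamma_E(5/7-\lambda)\,\Gamma_E(\lambda-6/7)}{2\,\Gamma_E(5/7)\,|\Gamma_E(-6/7)|},
\tag{A1}
$$

and $\bar X=X(11/7-\lambda)$. The condition $\delta W=\delta S$ reads $t_\pm=2x_\pm+x_\mp$. The determinant of this system is

$$
\mathcal D=1-2(X+\bar X)+3X\bar X-Y .
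\tag{A2}
$$

On the line $\lambda=11/14+iy$, we have $\bar X=X^*$ and $Y>0$, so that $\mathcal D$ is real. At $y=0$, $X\simeq-2.168$ and $Y\simeq33.04$, which gives $\mathcal D\simeq-9.3$. Both $X$ and $Y$ vanish as $y\to\infty$.

To show that the root is unique, write

$$
\frac{\mathcal D}{|X|^2}=\frac1{|X|^2}-4\,\mathrm{Re}\frac1X+3-\frac{Y}{|X|^2}.
\tag{A3}
$$

The product formula $|\Gamma_E(x+iy)|^2=\Gamma_E(x)^2\prod_{n\ge0}[1+y^2/(x+n)^2]^{-1}$ shows that $1/|X|^2$ increases with $y>0$. It also shows that $Y/|X|^2\propto|\Gamma_E(17/14+iy)|^2$ decreases.

For the second term, Euler's beta integral gives

$$
\frac1{X(y{=}0)}-\mathrm{Re}\frac1{X(y)}=C\int_0^\infty\! dt\,\frac{e^{-17t/14}\,(1-\cos yt)}{(1-e^{-t})^{16/7}},\qquad C>0 .
$$

The weight is a positive sum of exponentials $e^{-mt}$, each of which contributes the increasing function $y^2/[m(m^2+y^2)]$. The expression (A3) is therefore strictly increasing.

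The same product formula, applied to $c(s)=-\sqrt\pi\,2^s\,\Gamma_E[(1+s)/2]/\Gamma_E(-s/2)$, proves the monotonicity used after Eq. (21).

Finally, the second variation of $F$ is $\int d\tau\,\delta D(-\tau)[\delta W-\delta S](\tau)$. At fixed $y$, it is a positive multiple of the Hermitian form in $(x_+,x_-)$ with matrix

$$
M=\begin{pmatrix}-1-Y/|X|^2&1/X^*-2\\ 1/X-2&-1\end{pmatrix},\qquad
\det M=-\frac{\mathcal D}{|X|^2}.
\tag{A4}
$$

Because the form couples $\tau$ to $-\tau$, a stable mode has one positive and one negative eigenvalue. This is the case at large $y$, where the interaction is negligible. For $|y|<y_0$, we have $\det M>0$ and $\mathrm{tr}\,M<0$, so the positive eigenvalue has become negative.

## APPENDIX B: PROOF OF THE BOUND ON THE RESIDUES

We work under the conditions of Sec. V C. Let $E[\phi]$ denote the first term of Eq. (22) for a real function $\phi$, and set $I=J^2\int d\tau\,\tau^2D^4$.

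*Step 1: Taking the modulus lowers $E$.* Since $S\ge0$, we have $\Pi\ge\gamma|\Omega|$. As $D_+$ is positive and decreasing, it follows that $D(\tau)=O(|\tau|^{-1/2})$, and hence $\Pi=O(|\Omega|)$ at large frequency.

The function $\Pi^{3/2}$ is analytic in the upper half-plane and grows more slowly than $\Omega^2$. Its dispersion relation reads

$$
\Pi^{3/2}(i\Omega)=a^{3/2}+\int\! d\tau\,(1-\cos\Omega\tau)K(\tau),\qquad
K(\tau)=-\int_0^\infty\!\frac{d\omega}\pi\,e^{-\omega|\tau|}\,\mathrm{Im}\big[\Pi^{\rm R}(\omega)^{3/2}\big].
$$

For $\omega>0$, the phase of $\Pi^{\rm R}$ lies in $[-2\pi/3,0]$, so that $K\ge0$. Therefore

$$
E[\phi]=\frac2\kappa\left\{a^{3/2}\!\int\!\phi^2+\frac12\iint K(\tau-\tau')\,[\phi(\tau)-\phi(\tau')]^2\right\}\ge E[\,|\phi|\,].
\tag{B1}
$$

This is the contraction property of Beurling and Deny [19].

*Step 2: An exact identity.* Choose $\phi=\tau D(\tau)$, whose transform is $-i\partial_\Omega D$. Differentiating Eq. (2) gives $\partial_\Omega D=-(\kappa/2)\Pi^{-3/2}\partial_\Omega\Pi$. Parseval's relation and Eq. (4) then yield

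$$
E[\phi]=-\int\!\frac{d\Omega}{2\pi}\,\partial_\Omega\Pi\,\partial_\Omega D
=\int\! d\tau\,\tau^2WD=I+\frac{\gamma\kappa}{\pi\sqrt a}.
\tag{B2}
$$

*Step 3: The trial function.* The function $|\phi|=|\tau|D(\tau)$ is even and vanishes at $\tau=0$. Stability requires

$$
0\le H[\,|\phi|\,]\le E[\phi]-3I=\frac{\gamma\kappa}{\pi\sqrt a}-2I .
$$

This is Eq. (25). Inserting it in Eq. (B2) also gives $E[\phi]\le3\gamma\kappa/(2\pi\sqrt a)$.

*Step 4: A lower bound on $I$.* By Eq. (2),

$$
E[\phi]=\frac{8\kappa}{\pi}\int_0^\infty\! d\Omega\,\big(\partial_\Omega\Pi^{1/4}\big)^2 .
$$

Step 3 and the Cauchy-Schwarz inequality give $\Pi^{1/4}\le a^{1/4}(1+\sqrt{|\Omega|/\nu})$, with $\nu=16a/(3\gamma)$. Hence

$$
\int\! d\tau\,D(\tau)e^{-\nu|\tau|}\ge\frac{\kappa}{\sqrt a}\,\frac2\pi\int_0^\infty\!\frac{dx}{(1+x^2)(1+\sqrt x)^2}\ge\frac{\kappa}{4\sqrt a}.
\tag{B3}
$$

The last inequality follows by averaging the integrand over $x\to1/x$ and using $(1+\sqrt x)^2\le2(1+x)$.

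On the other hand, Hölder's inequality gives

$$
\left(\int\! D\,e^{-\nu|\tau|}\right)^4\le\frac{I}{J^2}\left(\int|\tau|^{-2/3}e^{-4\nu|\tau|/3}\right)^3=\frac{6\,\Gamma_E(1/3)^3\,I}{J^2\,\nu}.
\tag{B4}
$$

Equations (B3) and (B4) imply $I\ge J^2\kappa^4/[288\,\Gamma_E(1/3)^3\gamma a]$. Comparison with Eq. (25) gives the bound on $\sqrt a$ in Eq. (26), and Eq. (8) gives the bound on $Z_\sigma$.
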